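# A short proof of the dijoin formula for the degree of the interior polynomial

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kálmán and Tóthmérész proved that the interior polynomial of a connected digraph has degree $|V|-1-\nu$, where $\nu$ is the minimum size of a dijoin. We give a proof of less than a page, which also yields the leading coefficient. It needs no facet description of the root polytope and no min–max theorem, and it extends to oriented regular matroids. We also give a short direct proof of their degree formula for parking function enumerators.

## 1. The theorem and earlier work

Let $G=(V,E)$ be a weakly connected digraph, with loops and multiple edges allowed. For an edge $e$ from $u$ to $v$, put $a_e=\mathbf 1_v-\mathbf 1_u\in\mathbb Z^V$. The *extended root polytope* of $G$ is
$$Q=\operatorname{conv}\bigl(\{0\}\cup\{a_e:e\in E\}\bigr).$$
It is full-dimensional in the space $L$ spanned by the $a_e$, which has dimension $r=|V|-1$. Interiors are always taken in $L$. The *interior polynomial* $I_G$ is the $h^*$-polynomial of $Q$, defined by
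$$\sum_{k\ge0}\bigl|kQ\cap\mathbb Z^V\bigr|\,t^k=\frac{I_G(t)}{(1-t)^{r+1}}.$$

If $\emptyset\ne U\subsetneq V$ and no edge leaves $U$, the edges entering $U$ form a *directed cut*. It is nonempty because $G$ is connected. A *dijoin* is a set of edges that meets every directed cut. Let $\nu$ be the minimum size of a dijoin.

**Theorem 1** (Kálmán–Tóthmérész [KT, Theorems 1.1 and 1.3]). *The degree of $I_G$ is $|V|-1-\nu$. Its leading coefficient is the number of distinct vectors $\sum_{e\in K}a_e$, where $K$ ranges over the dijoins of size $\nu$.*

### Previous results

Valencia and Villarreal [VV] treated bipartite graphs with all edges directed from one class to the other. They showed that minus the $a$-invariant of the edge ring is the maximum number of disjoint directed cuts. By the Lucchesi–Younger theorem [LY], this is the degree formula for those digraphs. The strongly connected case, where $\nu=0$, follows from work of Higashitani [H].

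To my knowledge, the only earlier proof of the general theorem is that of [KT], on which the sequel [KT2] builds. It uses Ehrhart reciprocity to reduce the problem to finding the first dilate of $Q$ with an interior lattice point. It then has three main steps.

1. It determines the inequalities defining $Q$, in terms of directed cuts and "admissible layerings" [KT, Proposition 2.10].
2. It shows that an interior point of $Q$ is a nonnegative combination of the $a_e$ with coefficient sum strictly below $1$. This is most of the proof of [KT, Proposition 2.15]. It uses "long-arc dijoins" and an iterative construction of a potential by means of an auxiliary contracted graph. For matroids it uses a totally unimodular Farkas lemma and a decomposition into circuits.
3. It makes the support of the combination cycle-free, checks that the support remains a dijoin, and applies the unimodularity of forests.

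### What is new

The theorem is not new; the contribution is a proof in which steps 1 and 2 disappear. Two observations make this possible.

* If $p$ is interior to $kQ$, then $(1+\varepsilon)p\in kQ$. Dividing by $1+\varepsilon$ gives the strict inequality of step 2.
* If $p$ is a sum of fewer than $k$ generators, every supporting hyperplane of $kQ$ at $p$ passes through the origin. So the facets in step 1 need not be known.

Step 3 shrinks to the classical rounding of a flow, a special case of the Hoffman–Kruskal theorem [HK], which we prove in a few lines. We round before looking at cuts, so no dijoin property has to be maintained along the way.

We share with [KT] the use of reciprocity and the standard device of shifting weight around a cycle, but we use no result of that paper. Apart from the existence of supporting hyperplanes, the only result we quote is the following textbook theorem.

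**Ehrhart–Macdonald reciprocity** [BR, Chapter 4]. *If $P\subset\mathbb R^n$ is an $r$-dimensional lattice polytope with $h^*$-polynomial $h^*$, then*
$$\sum_{k\ge1}\bigl|\operatorname{relint}(kP)\cap\mathbb Z^n\bigr|\,t^k=\frac{t^{r+1}h^*(1/t)}{(1-t)^{r+1}}.\tag{1}$$

## 2. The proof

For $\lambda\in\mathbb R^E$ write $A\lambda=\sum_e\lambda_ea_e$, and for $\lambda\ge 0$ write $|\lambda|=\sum_e\lambda_e$. By the definition of $Q$,
$$kQ=\{A\lambda:\ \lambda\ge0,\ |\lambda|\le k\}.\tag{2}$$
The labels (a), (b), (c) below mark the only three places where the graph structure is used.

**Lemma 2** (rounding). *If $\lambda\ge0$ and $A\lambda$ is integral, then $A\lambda=A\mu$ for some $\mu\in\mathbb Z_{\ge0}^E$ with $|\mu|\le|\lambda|$.*

*Proof.* Induct on the size of $F=\{e:\lambda_e\notin\mathbb Z\}$. If $F$ is empty, take $\mu=\lambda$. Otherwise:

> **(a)** There is a vector $z\neq0$, supported in $F$, with $Az=0$.

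Indeed, $\sum_{e\in F}\lambda_ea_e$ is integral, so no vertex has degree one in $F$. Hence $F$ contains a cycle, ignoring directions. Take $z=1$ on its forward edges, $z=-1$ on its backward edges, and $z=0$ elsewhere.

Replacing $z$ by $-z$ if necessary, assume $\sum_e z_e\le0$. Move from $\lambda$ in direction $z$ until some coordinate in $F$ first becomes an integer. No coordinate has become negative, since it would have had to pass through $0$. The new vector has the same image under $A$, no larger sum, and fewer non-integer coordinates. ∎

**Proposition 3.** *Let $k\ge1$ be an integer. The interior lattice points of $kQ$ are exactly the vectors $A\mu$ such that $\mu\in\mathbb Z_{\ge0}^E$, $|\mu|<k$, and the support of $\mu$ is a dijoin.*

*Proof.* Let $p$ be an interior lattice point of $kQ$. Then $(1+\varepsilon)p\in kQ$ for some $\varepsilon>0$. By (2), $p=A\mu$ with $\mu\ge0$ and $|\mu|\le k/(1+\varepsilon)<k$. By Lemma 2 we may take $\mu$ integral. Let $D$ be a directed cut.

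> **(b)** Some linear functional $g$ has $g(a_e)>0$ for $e\in D$ and $g(a_e)=0$ for $e\notin D$.

Indeed, if $D$ enters $U$, take $g(x)=\sum_{v\in U}x_v$.

Since $g$ is nonnegative on $kQ$ and not identically zero there, it is positive at interior points. So $0<g(p)=\sum_{e\in D}\mu_e\,g(a_e)$, and the support of $\mu$ meets $D$.

Conversely, let $\mu$ be as in the statement, so that $p=A\mu$ is a lattice point of $kQ$. Suppose $p$ is not interior. Then some nonzero linear functional $f$ on $L$ attains its maximum over $kQ$ at $p$. Put $m=\max_Q f$. We have $m\ge f(0)=0$ and
$$km=f(p)=\sum_e\mu_ef(a_e)\le|\mu|\,m.$$
Since $|\mu|<k$, this forces $m=0$. Hence $f(a_e)\le0$ for every $e$, with equality on the support of $\mu$. That support is a dijoin, so the following fact gives a contradiction.

> **(c)** If $f\ne0$ on $L$ and $f(a_e)\le 0$ for all $e$, then $\{e:f(a_e)<0\}$ contains a directed cut.

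Indeed, write $f(x)=\sum_v y_vx_v$. The function $y$ is not constant, and it does not increase along any edge. Let $U$ be the set of vertices where $y$ is smallest. No edge leaves $U$, and every edge $e$ entering $U$ has $f(a_e)<0$. ∎

**Proof of Theorem 1.** Every $\mu$ in Proposition 3 satisfies
$$\nu\le|\operatorname{supp}\mu|\le|\mu|\le k-1.$$
So there is no such $\mu$ when $k\le\nu$. When $k=\nu+1$, these $\mu$ are exactly the indicator vectors of the dijoins of size $\nu$.

Apply (1) to $P=Q$. The lowest term on the left is $Nt^{\nu+1}$, where $N\ge1$ is the number of distinct vectors $\sum_{e\in K}a_e$ over those dijoins $K$. If $I_G$ has leading term $ct^d$, the lowest term on the right is $ct^{r+1-d}$. Therefore $d=r-\nu$ and $c=N$. ∎

This completes the proof of the main theorem. The remaining sections treat its two companions in [KT].

## 3. Oriented regular matroids

Let $M$ be an oriented regular matroid of rank $r$, represented by a totally unimodular matrix $A$ with columns $a_e\in\mathbb Z^n$, $e\in E$. Define $Q$ and $L$ as before, and let $I_M$ be the $h^*$-polynomial of $Q$.

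The *support* of a linear functional $g$ on $L$ is $\operatorname{supp}g=\{e:g(a_e)\ne0\}$. Call $g$ *nonnegative* if $g(a_e)\ge 0$ for all $e$. A *cocircuit* is an inclusion-minimal nonempty support. It is *directed* if it is the support of a nonnegative functional. A *dijoin* is a set meeting every directed cocircuit, and $\nu$ is again the minimum size of a dijoin.

**Theorem 4** ([KT, Theorems 1.7 and 1.8]). *The degree of $I_M$ is $r-\nu$. Its leading coefficient is the number of distinct vectors $\sum_{e\in K}a_e$, where $K$ ranges over the dijoins of size $\nu$.*

*Proof.* Read "directed cocircuit" for "directed cut" in Section 2. Only (a), (b) and (c) need to be checked.

(a) Suppose the columns indexed by $F$ are linearly independent. Then they contain a nonsingular $|F|\times|F|$ submatrix, whose determinant is $\pm1$. Since $\sum_{e\in F}\lambda_ea_e$ is integral, Cramer's rule makes every $\lambda_e$ with $e\in F$ an integer. This is a contradiction.

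(b) This is the definition of a directed cocircuit.

(c) Consider the nonzero nonnegative functionals whose support lies in $\operatorname{supp}f$. One of them is $-f$. Choose one, $g$, with minimal support. We claim that $\operatorname{supp}g$ is a cocircuit, and hence a directed one.

If not, some $h\ne0$ has $\operatorname{supp}h\subsetneq\operatorname{supp}g$. Changing its sign if necessary, assume $h(a_e)>0$ for some $e$. Let $\theta$ be the minimum of $g(a_e)/h(a_e)$ over all such $e$. Then $g-\theta h$ is nonnegative, and its support is strictly contained in that of $g$. It is nonzero because it agrees with $g$ on $a_e$ for $e\in\operatorname{supp}g\setminus\operatorname{supp}h$. This contradicts the choice of $g$. ∎

## 4. Parking function enumerators

The other degree formula of [KT] is proved there through greedoid activities and Chan's identity [C] between the greedoid polynomial and the parking function enumerator. It also follows directly from the definition, by the burning procedure of Dhar [D]. Perrot and Pham [PP] used that procedure in the same way for Eulerian digraphs.

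Let $s\in V$ be a vertex from which every vertex is reachable by a directed path. A *parking function* is a map $p\colon V\setminus\{s\}\to\mathbb Z_{\ge0}$ with the following property: every nonempty $S\subseteq V\setminus\{s\}$ contains a vertex $u$ such that $p(u)$ is less than the number of edges from $V\setminus S$ to $u$. The *parking function enumerator* is $\sum_p t^{|p|}$, where $|p|=\sum_vp(v)$.

Call $F\subseteq E$ *rooted acyclic* if $(V,F)$ has no directed cycle and every vertex is reachable from $s$ in $(V,F)$. Let $\operatorname{minfas}(G,s)$ be the minimum of $|E\setminus F|$ over all such $F$.

**Theorem 5** ([KT, Theorem 1.11]). *The parking function enumerator has degree $|E|-|V|+1-\operatorname{minfas}(G,s)$.*

*Proof.* We must show that $\max|p|=\max|F|-(|V|-1)$, where $p$ ranges over parking functions and $F$ over rooted acyclic sets.

Given $F$, put $p(v)=\operatorname{indeg}_F(v)-1\ge0$ for $v\ne s$. No edge of $F$ enters $s$, since it would close a directed cycle. Thus $|p|=|F|-(|V|-1)$. By acyclicity, every nonempty $S\subseteq V\setminus\{s\}$ has a vertex whose incoming $F$-edges all start outside $S$. So $p$ is a parking function.

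Given $p$, list the vertices starting with $s$. At each step, apply the definition to the set $S$ of unlisted vertices and append the vertex $u$ that it provides. Let $F$ consist of the edges going from an earlier vertex to a later one. Then $F$ is acyclic, and $\operatorname{indeg}_F(v)\ge p(v)+1\ge1$ for all $v\ne s$. By induction along the list, every vertex is reachable from $s$ in $F$. Summing the in-degrees gives $|F|\ge|p|+|V|-1$. ∎
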